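\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}

\title[Uniqueness of uneven Shalika models]{A short proof of the uniqueness\\ of uneven Shalika models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
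Naor proved that the uneven Shalika models of $\GL_{n+m}(F)$ are multiplicity-free when $F$ is a finite field or a non-Archimedean local field. We give a short proof, uniform in $F$, $n$, $m$ and the twisting characters. We regard a double coset as a pair of linear relations. One determinant computation then leads to a symmetric representative in every double coset that can carry an equivariant distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An induced representation can serve as a model for irreducible representations when each of them embeds in it in at most one way, up to a scalar.

\begin{definition}
Let $\psi$ be a character of a subgroup $H<G$. The triple $(G,H,\psi)$ is a \emph{twisted Gelfand pair} if $\dim\Hom_G(\pi,\Ind_H^G\psi)\le 1$ for all $\pi\in\Irr(G)$.
\end{definition}

The Shalika model of $\GL_{2n}$ is a basic example. Naor \cite{Naor} extended it to a family of \emph{uneven Shalika models} of $\GL_{n+m}$ and proved their uniqueness by the method of Gelfand and Kazhdan. The difficulty lies in the double cosets, which he treats by a long sequence of block matrix reductions. The purpose of this paper is to replace those reductions by a short argument in linear algebra.

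\subsection{Main results}
Let $F$ be a finite field or a non-Archimedean local field, of any characteristic. Fix a non-trivial additive character $\psi_0$ of $F$.

\subsubsection{\textsc{Uneven Shalika models}}
For $n\le m$, let $H_{n,m}<\GL_{n+m}(F)$ be the group of matrices
\begin{equation}\label{eq:H}
h=\begin{bmatrix} g&b&*\\ &g&*\\ &&g'\end{bmatrix},
\qquad g\in\GL_n(F),\quad g'\in\GL_{m-n}(F),\quad b\in\Mat_n(F).
\end{equation}
Any two characters $\psi_1,\psi_2$ of $F^\times$ define a \emph{twisted Shalika character}
\begin{equation}\label{eq:psi}
\psi(h)=\psi_1(\det g)\,\psi_2(\det g')\,\psi_0(\tr(g^{-1}b)).
\end{equation}

\begin{introtheorem}[Naor]\label{thm:main}
For every twisted Shalika character $\psi$, the triple $(\GL_{n+m}(F),H_{n,m},\psi)$ is a twisted Gelfand pair.
\end{introtheorem}

The proof in \cite{Naor} treats exactly the characters \eqref{eq:psi}; see Subsection 3.3 there. The statement there allows any character that equals $\psi_0(\tr b)$ when $g$ and $g'$ are identity matrices. The two classes coincide unless $F=\mathbb F_2$ and $2\in\{n,m-n\}$, where the sign character of $\GL_2(\mathbb F_2)\cong S_3$ appears. Appendix \ref{app} shows that the statement can fail for such a twist, so it has to be read as above.

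\subsubsection{\textsc{A Gelfand pair in $\GL_n(F)\times\GL_{n+m}(F)$}}
The two other theorems of \cite{Naor} follow from the easiest case of our argument. For arbitrary $n,m$ put
\[
\Delta P=\left\{\left(g,\begin{bmatrix}g&*\\&g'\end{bmatrix}\right)\;\middle|\; g\in\GL_n(F),\ g'\in\GL_m(F)\right\}.
\]

\begin{introtheorem}[Naor]\label{thm:B}
For every character $\chi$ of $\Delta P$, the triple $(\GL_n(F)\times\GL_{n+m}(F),\Delta P,\chi)$ is a twisted Gelfand pair.
\end{introtheorem}

Write $\times$ for normalized parabolic induction and $1_m$ for the trivial representation of $\GL_m(F)$.

\begin{introtheorem}[Naor]\label{thm:C}
We have $\dim\Hom(\rho,\pi\times 1_m)\le1$ for all $\pi\in\Irr(\GL_n(F))$ and $\rho\in\Irr(\GL_{n+m}(F))$.
\end{introtheorem}

\subsection{Related work}

\subsubsection{\textsc{Shalika models}}
For $n=m$, Jacquet and Rallis \cite{JR} derived uniqueness over $p$-adic fields from the uniqueness of linear periods, and Chen and Sun \cite{CS} treated twisted characters by the same route. Twisted linear periods in characteristic zero were recently settled by Li, Lu and Xiao \cite{LLX}. Over finite fields, Shi and Wang \cite{SW} obtain the untwisted case $n=m$ from Deligne--Lusztig theory. We use none of these results.

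The closest works are those of Nien \cite{Nien} and Naor \cite{Naor}. Nien proposed a direct study of the double cosets for $n=m$. Naor found a gap in that argument and proved the general case. We keep their plan of applying the Gelfand--Kazhdan criterion one double coset at a time. Naor's analysis needs Bruhat representatives with four discrete parameters, an induction on them, and a second induction for an auxiliary action of a free group. Here these are replaced by one identity (Lemma \ref{lem:key}) and one splitting argument. The twisting characters play no part in either, because we find symmetric representatives.

\subsubsection{\textsc{Pairs of square-zero operators}}
For $n=m$, a double coset amounts to a pair of square-zero operators. Ringel \cite{Ringel} classified such pairs, using the method of words and linear relations due to Gelfand and Ponomarev \cite{GP}. We borrow this language, but do not use the classification. The endomorphism in Lemma \ref{lem:key} is modelled on the maps between string modules described by Crawley-Boevey \cite{CB}. The algebras in Subsection \ref{sec:split} are, up to a sign, the nil-Coxeter algebras of the dihedral groups. The first step of Lemma \ref{lem:forms} is a classical theorem of Frobenius; see \cite{TZ}.

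\subsection{Structure of this paper}
Section \ref{sec:pre} recalls the Gelfand--Kazhdan criterion and introduces linear relations. Section \ref{sec:main} begins by reducing Theorem \ref{thm:main} to a geometric statement. Subsection \ref{sec:open} proves its generic case, and Subsection \ref{sec:BC} deduces Theorems \ref{thm:B} and \ref{thm:C}. Subsection \ref{sec:key} proves the key identity, and Subsection \ref{sec:split} completes the proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
\item Representations and characters are complex and smooth. The functor $\Ind$ is unnormalized, so $\Hom_G(\pi,\Ind_H^G\psi)=\Hom_H(\pi,\psi)$.
\item $\mathcal S(X)$ is the space of locally constant compactly supported functions on $X$, and a distribution is a linear functional on it. Finite sets are discrete.
\item Transposition is written $g\mapsto g^t$. It also acts on functions and distributions.
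\item Vector spaces over $F$ are finite-dimensional. The annihilator of a subspace $L$ is $L^\perp$. For $v\in V$ and $\xi\in V^*$, the operator $v\otimes\xi$ sends $p$ to $\xi(p)v$.
\item $F[\e]$ is the ring of dual numbers, so $\e^2=0$.
\end{itemize}

\subsection{The Gelfand--Kazhdan criterion}
In this subsection $G$ is a finite product of general linear groups over $F$, $H$ is an algebraic subgroup, and $\psi$ is a character of $H$. We quote two standard facts. Both are elementary when $F$ is finite.

\begin{enumerate}
\item[(a)] The contragredient of $\pi\in\Irr(G)$ is isomorphic to $g\mapsto\pi((g^t)^{-1})$ \cite[Theorem 2]{GK}.
\item[(b)] Let a linear algebraic group act on a variety over $F$, let $\Gamma$ and $X$ be their sets of $F$-points, and let $\chi$ be a character of $\Gamma$. If $X$ carries a non-zero $\chi$-equivariant distribution, then so does some $\Gamma$-orbit \cite[Theorem 6.9 and Theorem A in 6.15]{BZ}. By Frobenius reciprocity, the restriction of $\chi$ to the stabilizer of any point of that orbit is a ratio of modular characters. In particular it takes positive real values.
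\end{enumerate}

\begin{definition}
An element $\gamma\in G$ is \emph{admissible} if $\psi(h_1h_2)\in\mathbb R_{>0}$ for all $h_1,h_2\in H$ with $h_1\gamma h_2^t=\gamma$.
\end{definition}

We use the criterion in the following form, and include the standard proof.

\begin{theorem}[Gelfand--Kazhdan criterion]\label{thm:GK}
Suppose that for every admissible $\gamma$ the double coset $H\gamma H^t$ contains an element $s$ with $s^t=s$. Then $(G,H,\psi)$ is a twisted Gelfand pair.
\end{theorem}

\begin{proof}
Let $\Gamma=(H\times H)\rtimes\{1,t\}$ act on $G$ by $\gamma\mapsto h_1\gamma h_2^t$ and transposition. Define a character of $\Gamma$ by $\chi(h_1,h_2)=\psi(h_1h_2)$ and $\chi(t)=-1$. Every orbit contains a point that is either non-admissible or fixed by $t$. By (b), there is no non-zero $\chi$-equivariant distribution on $G$. Applying this to $T-T^t$, we get $T=T^t$ for every distribution $T$ that is $\chi$-equivariant under $H\times H$.

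Let $(\pi,E)\in\Irr(G)$. By (a), $E$ is identified with its smooth dual by a bilinear form satisfying $\langle\pi(g)v,v'\rangle=\langle v,\pi(g^t)v'\rangle$. For $0\ne\ell\in\Hom_H(\pi,\psi)$ define $\Phi_\ell:\mathcal S(G)\to E$ by $\langle\Phi_\ell f,v\rangle=\ell(\pi(f)v)$. Identifying group elements with point masses, we have
\[
\Phi_\ell(h*f*g)=\psi(h)\pi(g^t)\Phi_\ell f\qquad(h\in H,\ g\in G).
\]
Thus $\Phi_\ell$ is onto. If $\ell'$ is a second such functional, the distribution $T(f)=\ell'(\Phi_\ell f)$ is $\chi$-equivariant under $H\times H$. Hence
\[
\langle\Phi_{\ell'}f',\Phi_\ell f\rangle=T(f*(f')^t)=T(f'*f^t)=\langle\Phi_{\ell'}f,\Phi_\ell f'\rangle
\]
for all $f,f'$. It follows that $\ker\Phi_\ell\subset\ker\Phi_{\ell'}$. By Schur's lemma $\Phi_{\ell'}$ is a multiple of $\Phi_\ell$, so $\ell'$ is a multiple of $\ell$.
\end{proof}

\subsection{Linear relations}
A \emph{relation} on a vector space $V$ is a subspace $x\subset V\oplus V$. We write $p\by{x}q$ if $(p,q)\in x$, and identify an operator with its graph. For a subspace $Z\subset V$, let $x(Z)$ be the space of all $q$ such that $p\by{x}q$ for some $p\in Z$. The group $\GL(V)$ acts on relations by $\gamma\cdot x=\{(\gamma p,\gamma q)\mid (p,q)\in x\}$.

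For covectors $\xi,\xi'\in V^*$ we write $\xi\by{x}\xi'$ if
\begin{equation}\label{eq:adj}
\xi(q)=\xi'(p)\quad\text{whenever }p\by{x}q.
\end{equation}
This defines the \emph{adjoint} relation $x^*$ on $V^*$. When $x$ is an operator, the two kinds of arrows mean $q=xp$ and $\xi'=\xi x$.

\begin{lemma}\label{lem:ext}
If $\xi$ vanishes on $x(Z)$, then $\xi\by{x}\xi'$ for some $\xi'$ vanishing on $Z$.
\end{lemma}

\begin{proof}
For $p\by{x}q$ and $r\in Z$ put $\xi'(p+r)=\xi(q)$. This is well defined, since $p+r=0$ implies $q\in x(Z)$. Extend $\xi'$ linearly to $V$.
\end{proof}

\begin{definition}
A relation $x$ is \emph{exact} if its image $x(V)$ equals its kernel $\{p\mid p\by{x}0\}$. We denote this subspace by $L_x$, the domain of $x$ by $D_x$, and $x(0)$ by $K_x$.
\end{definition}

If $x$ is exact, then so is $x^*$, and $L_{x^*}=L_x^\perp$. Indeed, by \eqref{eq:adj} the kernel of $x^*$ is $L_x^\perp$ and its image lies in $L_x^\perp$. Conversely, given $\xi'\in L_x^\perp$, formula \eqref{eq:adj} defines a functional $\xi$ on $L_x$, which we may extend to $V$.

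An exact relation satisfies $K_x\subset L_x\subset D_x$. It induces an operator on $D_x/K_x$ whose kernel and image are both $L_x/K_x$. Letting $\e$ act by this operator makes $D_x/K_x$ a free $F[\e]$-module. For a unipotent $h\in\GL(V)$ preserving $x$, define $\delta_x(h)\in F$ by
\[
\det\nolimits_{F[\e]}(h\mid D_x/K_x)=1+\e\,\delta_x(h).
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{definition}
A \emph{pair} on $V$ consists of two exact relations $x,y$ such that
\[
K_x=0,\qquad D_y=V,\qquad \dim L_x+\dim L_y=\dim V.
\]
It is \emph{admissible} if $\psi_0(\delta_x(h)-\delta_y(h))=1$ for every unipotent $h$ preserving both $x$ and $y$. It is \emph{symmetric} if some non-degenerate symmetric bilinear form on $V$, viewed as an isomorphism $V\to V^*$, carries $y$ to $x^*$.
\end{definition}

\begin{prop}[Geometric statement]\label{prop:geo}
Every admissible pair is symmetric.
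\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:geo}]
Put $H=H_{n,m}$ and $V=F^n\oplus F^n\oplus F^{m-n}$, and identify $V^*$ with $V$ by the dot product. Consider the following exact relation and its adjoint:
\[
x:\ (p_1,p_2,0)\to(p_2,0,0),\qquad\quad x^*:\ (p_1,p_2,p_3)\to(0,p_1,*).
\]
Their stabilizers are $H$ and $H^t$. The element $h$ in \eqref{eq:H} acts on $D_x\cong F[\e]^n$ by $g+\e b$, and $h^t$ acts on $V/K_{x^*}\cong F[\e]^n$ by $g^t+\e b^t$. Both determinants equal $(\det g)(1+\e\tr(g^{-1}b))$. For unipotent $h\in H$ we therefore have
\[
\psi(h)=\psi_0(\delta_x(h))=\psi_0(\delta_{x^*}(h^t)).
\]

Let $\gamma\in\GL(V)$ be admissible and put $y=\gamma\cdot x^*$. Then $(x,y)$ is a pair. If a unipotent $h$ preserves $x$ and $y$, then $h\in H$ and $\gamma^{-1}h\gamma=h_1^t$ for a unipotent $h_1\in H$. Since $h\gamma(h_1^{-1})^t=\gamma$, the number
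\[
\psi(hh_1^{-1})=\psi_0(\delta_x(h)-\delta_y(h))
\]
is positive. It has absolute value $1$, so it equals $1$. Thus the pair is admissible, and Proposition \ref{prop:geo} gives a symmetric invertible matrix $s$ with $y=s\cdot x^*$. Then $s\in\gamma H^t$, and Theorem \ref{thm:GK} applies.
\end{proof}

We prove Proposition \ref{prop:geo} directly when $L_x\cap L_y=0$. Otherwise we use admissibility to split off a symmetric direct summand.

\subsection{Verifying Proposition \ref{prop:geo} for transversal pairs}\label{sec:open}

\begin{lemma}\label{lem:forms}
Let $\iota:L\to L'$ be an injective linear map and $\kappa:L'\to L$ a surjective one. There are non-degenerate symmetric forms $\beta$ on $L$ and $\beta'$ on $L'$ such that $\beta'(\iota p,q)=\beta(p,\kappa q)$ for all $p\in L$ and $q\in L'$.
\end{lemma}

\begin{proof}
Choose a non-degenerate symmetric $\beta$ for which $\kappa\iota$ is self-adjoint. To do so, decompose $L$ under $\kappa\iota$ into cyclic modules $F[X]/(f)$. On each of them, pair two residues by taking the coefficient of $X^{\deg f-1}$ in their product modulo $f$.

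The form $(\iota p,q)\mapsto\beta(p,\kappa q)$ on $\iota L\times L'$ is then symmetric on $\iota L\times\iota L$, so it extends to a symmetric form $\beta''$ on $L'$. Since $\kappa$ is onto, the radical $R$ of $\beta''$ meets $\iota L$ trivially. Write $L'=C\oplus R$ with $C\supset\iota L$. Take for $\beta'$ the orthogonal sum of $\beta''|_C$ and any non-degenerate symmetric form on $R$.
\end{proof}

\begin{cor}\label{cor:open}
A pair with $L_x\cap L_y=0$ is symmetric.
\end{cor}

\begin{proof}
Here $V=L_x\oplus L_y$. By exactness there are unique linear maps $\iota:L_x\to L_y$ and $\kappa:L_y\to L_x$ with $\iota p\by{x}p$ and $\kappa q\by{y}q$, and
\[
x=\{(l+\iota p,\,p)\mid l,p\in L_x\},\qquad y=\{(\kappa q+l',\,q)\mid q,l'\in L_y\}.
\]
The map $\iota$ is injective because $K_x=0$, and $\kappa$ is surjective because $D_y=V$. Identify $V$ with $V^*$ by the form $\beta\oplus\beta'$ of Lemma \ref{lem:forms}. For $v_1,v_1'\in L_x$ and $v_2,v_2'\in L_y$, the condition $(v_1+v_2,v_1'+v_2')\in x^*$ reads
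\[
\beta(v_1,p)=\beta(v_1',l)+\beta(\kappa v_2',p)\quad\text{for all }l,p\in L_x.
\]
This says that $v_1'=0$ and $v_1=\kappa v_2'$. Hence $x^*=y$.
\end{proof}

\subsection{Deduction of Theorems \ref{thm:B} and \ref{thm:C} from Lemma \ref{lem:forms}}\label{sec:BC}
Let $\iota:F^n\to F^{n+m}$ be the standard inclusion, so that $\Delta P=\{(g_1,g_2)\mid g_2\iota=\iota g_1\}$. Given $\gamma=(\gamma_1,\gamma_2)$, apply Lemma \ref{lem:forms} with $\kappa=\gamma_1\iota^t\gamma_2^{-1}$, and let $s_1^{-1},s_2^{-1}$ be the matrices of $\beta,\beta'$. Then $\kappa=s_1\iota^ts_2^{-1}$, which means that $(s_1,s_2)\in\gamma(\Delta P)^t$. Theorem \ref{thm:GK} now gives Theorem \ref{thm:B}. Theorem \ref{thm:C} follows because $\Hom(\rho,\pi\times1_m)\cong\Hom_{\Delta P}(\widetilde\pi\boxtimes\rho,\chi)$, where $\chi$ is the character that normalizes the induction. \qed

\subsection{An identity for admissible pairs}\label{sec:key}
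Fix an admissible pair $(x,y)$ on $V$ and put
\[
N=L_x\cap L_y\subset V,\qquad N'=L_x^\perp\cap L_y^\perp\subset V^*.
\]
A \emph{word} is an alternating string of the letters $x,y$. There are two words of each length $k\ge1$. If $w$ is one of them, we denote the other by $\bar w$.

For $w=z_1\cdots z_k$, we write $p\by{w}q$ if the vectors $p,q$ are joined by a chain of arrows labelled $z_k,\dots,z_1$, in this order. We write $\xi\by{w}\xi'$ if the covectors $\xi,\xi'$ are joined by a chain labelled $z_1,\dots,z_k$. In both cases we speak of a \emph{$w$-chain}. For operators this means $q=wp$ and $\xi'=\xi w$. By \eqref{eq:adj},
\begin{equation}\label{eq:same}
p\by{w}q\ \text{ and }\ \xi\by{w}\xi'\quad\Longrightarrow\quad \xi(q)=\xi'(p).
\end{equation}
Admissibility gives a similar identity for chains along the two different words.

\begin{lemma}\label{lem:key}
Let $w$ have length $k\ge1$. Let $u\by{w}v$ with $v\in N$, and let $\eta\by{\bar w}\xi$. If $\xi\in N'$ or $u=0$, then
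\[
\eta(v)=(-1)^{k-1}\xi(u).
\]
\end{lemma}

\begin{proof}
Write $w=z_1\cdots z_k$ and $\bar w=z_0\cdots z_{k-1}$. Choose chains
\begin{gather*}
u=v_k\by{z_k}v_{k-1}\longrightarrow\cdots\by{z_1}v_0=v\by{z_0}v_{-1}=0,\\
\eta=\xi_0\by{z_0}\xi_1\longrightarrow\cdots\by{z_{k-1}}\xi_k=\xi,
\end{gather*}
and put $\xi_{k+1}=0$. We claim that
\begin{equation}\label{eq:tri}
\xi_i(v_j)=0\qquad\text{if }i>j\text{, or if }0<i=j<k.
\end{equation}
We may assume $0<i\le k$ and $0\le j<k$. If $i\equiv j\pmod 2$, then $z_{i-1}=z_{j+1}=:z$, and we have $v_j\in L_z$ and $\xi_i\in L_z^\perp$. Otherwise $z_{i-1}=z_j$, and \eqref{eq:adj} gives $\xi_i(v_j)=\xi_{i-1}(v_{j-1})=\dots=\xi_{i-j-1}(v_{-1})=0$.

Consider the operator
\[
a=\sum_{j=1}^k v_{j-1}\otimes\xi_j .
\]
Its image lies in the span of the $v_j$, and by \eqref{eq:tri} it sends $v_j$ into the span of $v_0,\dots,v_{j-1}$. So $a$ is nilpotent. We will show that for $c\in F$ and $z\in\{x,y\}$, the operator $1+ca$ preserves $z$ and
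\begin{equation}\label{eq:delta}
\delta_z(1+ca)=c\sum_{j\in J}\xi_j(v_j),\qquad J=\{0\le j\le k\mid z_j=z\}.
\end{equation}

Grouping consecutive terms gives
\[
a=\sum_{j\in J}a_j,\qquad a_j=v_{j-1}\otimes\xi_j+v_j\otimes\xi_{j+1}.
\]
If $u=0$ and $k\in J$, then $a_k$ has image in $K_z$. In that case it maps $z$ into itself and contributes to neither side of \eqref{eq:delta}, so we may drop $k$ from $J$. Every remaining $j\in J$ satisfies
\[
v_j\by{z}v_{j-1}\by{z}0,\qquad \xi_j\by{z}\xi_{j+1}\by{z}0,
\]
where for $j=k$ we use $\xi\in N'$. Hence $p\by{z}q$ implies
\[
a_jp=\xi_j(p)v_{j-1}+\xi_{j+1}(p)v_j\ \by{z}\ \xi_{j+1}(p)v_{j-1}=a_jq .
\]
Thus $1+ca$ preserves $z$. On $D_z/K_z$ the operator $a_j$ is $p\mapsto\lambda_j(p)v_j$, where $\lambda_j=\xi_{j+1}+\e\xi_j$ is an $F[\e]$-linear functional. By \eqref{eq:tri}, the matrix $M=(\lambda_i(v_j))_{i,j\in J}$ is triangular with diagonal entries $\e\xi_j(v_j)$. The identity $\det(1+PQ)=\det(1+QP)$ now gives
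\[
\det\nolimits_{F[\e]}(1+ca\mid D_z/K_z)=\det(1+cM)=\prod_{j\in J}\bigl(1+\e c\,\xi_j(v_j)\bigr),
\]
which is \eqref{eq:delta}.

By \eqref{eq:tri}, only $j=0$ and $j=k$ contribute to \eqref{eq:delta}. Admissibility therefore says that $\psi_0\bigl(c\,(\eta(v)+(-1)^k\xi(u))\bigr)=1$ for all $c\in F$. The lemma follows because $\psi_0$ is non-trivial.
\end{proof}

\begin{cor}\label{cor:bound}
If $u\by{w}v$ and $0\neq v\in N$, then $w$ has length less than $2\dim V$.
\end{cor}

\begin{proof}
We first show, by induction on the length of $w$, that $0\by{w}v$ with $v\in N$ forces $v=0$. This is clear for the empty word. For a non-empty word, let $\eta$ be any covector vanishing on the subspace $\{q\mid 0\by{\bar w}q\}$. Repeated use of Lemma \ref{lem:ext} gives a chain $\eta\by{\bar w}\xi$, so $\eta(v)=0$ by Lemma \ref{lem:key}. Hence $0\by{\bar w}v$ as well. One of $w,\bar w$ has $x$ as its rightmost letter. Since $K_x=0$, we may delete that letter and apply the induction hypothesis.

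Now let $d=\dim V$, and suppose that $v_{2d}\to\dots\to v_0=v$ is a chain along a word $z_1z_2\cdots$, with $0\ne v\in N$. For some $1\le i\le d$, the vector $v_{2i}$ is a linear combination of $v_0,v_2,\dots,v_{2i-2}$. Put $w'=(z_1z_2)^i$, so that $v_{2i}\by{w'}v$. Since $v\in N$, the chain can be continued by zeros, and so $v_{2j}\by{w'}0$ for $j<i$. By linearity $0\by{w'}v$, a contradiction.
\end{proof}

\subsection{Splitting off a direct summand}\label{sec:split}
We first describe the summands. Let $k\ge1$, let $w,\bar w$ be the words of length $k$, and put $\s=(-1)^{k-1}$. Define
\[
A_k=F\langle x,y\rangle/(x^2,\ y^2,\ \bar w-\s w).
\]
Words of length greater than $k$ vanish in $A_k$, since for each letter $z$ one of $zw,z\bar w$ contains $z^2$. The words of length less than $k$, together with $w$, form a basis. Left multiplication by $x$ and by $y$ are square-zero operators of rank $k$ on this $2k$-dimensional space, so they form a pair.

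\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(i)] If $\theta\in A_k^*$ and $\theta(w)\ne0$, then the form $(a,b)\mapsto\theta(ab)$ on $A_k$ is non-degenerate.
\item[(ii)] The pair on $A_k$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $b\neq0$, take a shortest basis word occurring in $b$, and a word $a$ that completes it on the left to a word of length $k$. Then $a$ kills the other words occurring in $b$. So $ab$ is a non-zero multiple of $w$.

(ii) Let $a\mapsto a^\dagger$ reverse each word and exchange $x$ with $y$. For even $k$ this fixes $w$ and $\bar w$. For odd $k$ it exchanges them, and then $\s=1$. In both cases it defines an anti-involution of $A_k$ that preserves lengths and fixes $w$. Let $\theta$ be the coefficient of $w$. The form $\beta(a,b)=\theta(a^\dagger b)$ is symmetric, is non-degenerate by (i), and satisfies $\beta(xa,b)=\beta(a,yb)$.
\end{proof}

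\begin{proof}[Proof of Proposition \ref{prop:geo}]
We use induction on $\dim V$. By Corollary \ref{cor:open} we may assume $N\ne0$. Let $k$ be the largest integer such that, for both words $w$ of length $k$, every element of $N$ and of $N'$ is the end of a $w$-chain. It exists, because $k=1$ has this property by exactness and Corollary \ref{cor:bound} bounds $k$. Let $w,\bar w,\s$ be as above.

\smallskip\noindent\textbf{Step 1: a non-zero pairing.}
For $v\in N$ and $\xi\in N'$ choose any chains
\[
u\by{w}v,\qquad \bar u\by{\bar w}v,\qquad \eta\by{w}\xi,\qquad \bar\eta\by{\bar w}\xi .
\]
By \eqref{eq:same} and Lemma \ref{lem:key},
\begin{equation}\label{eq:four}
\eta(v)=\xi(u)=\s\bar\eta(v)=\s\xi(\bar u).
\end{equation}
In particular this number depends only on $v$ and $\xi$. Note that if the first arrow of a chain is labelled $z$, we may change its starting point by any element of $L_z$ (for covectors, of $L_z^\perp$).

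Suppose that \eqref{eq:four} is zero for all $v$ and $\xi$. Then each $u$ and $\bar u$ is killed by $N'$, so it lies in $L_x+L_y$. After a change as above, it lies in the image of the relation that does not label its first arrow. Hence its chain can be prolonged by one step. The same holds for each $\eta$ and $\bar\eta$, which lie in $N^\perp=L_x^\perp+L_y^\perp$. This contradicts the maximality of $k$. So we can fix $v$ and $\xi$ for which \eqref{eq:four} is non-zero.

\smallskip\noindent\textbf{Step 2: joining the chains.}
Since \eqref{eq:four} holds for every element of $N'$, we have $\bar u-\s u\in L_x+L_y$. The chains from $u$ and $\bar u$ begin with different letters, so we can change their starting points to get $\bar u=\s u$. In the same way we arrange that $\bar\eta=\s\eta$. Thus
\[
u\by{w}v,\qquad u\by{\bar w}\s v,\qquad \eta\by{w}\xi,\qquad \eta\by{\bar w}\s\xi,\qquad \eta(v)\neq0.
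\]
Define a linear map $\phi:A_k\to V$ by sending $1$ to $u$, and each word of length at most $k$ to the corresponding term of the two chains starting at $u$. This respects the relation $\bar w=\s w$. Define $\phi':A_k\to V^*$ similarly from the two chains starting at $\eta$. For $z\in\{x,y\}$ and $a\in A_k$ we have
\begin{equation}\label{eq:hom}
\phi(a)\by{z}\phi(za),\qquad \phi'(a)\by{z}\phi'(az).
\end{equation}
Indeed, let $a$ be a basis word. If $za\ne0$, the first arrow belongs to one of the chains. If $za=0$, then $a=w$ or $a$ begins with $z$, and in either case $\phi(a)\in L_z$. The second arrow is checked in the same way.

\smallskip\noindent\textbf{Step 3: splitting.}
By \eqref{eq:adj} and \eqref{eq:hom}, we have $\phi'(a)(\phi(b))=\eta(\phi(ab))$. Since $\eta(\phi(w))=\eta(v)\neq0$, this form on $A_k$ is non-degenerate by Lemma \ref{lem:block}(i). Therefore $\phi$ is injective and
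\[
V=\phi(A_k)\oplus V_1,\qquad V_1=\phi'(A_k)^\perp .
\]
Both relations respect this decomposition. Indeed, suppose that $\phi(b)+p\by{z}q$ with $p\in V_1$, and put $q_1=q-\phi(zb)$. Then $p\by{z}q_1$ by \eqref{eq:hom}. Moreover $q_1\in V_1$, because $\phi'(a)(q_1)=\phi'(az)(p)=0$ for all $a$.

So our pair is the direct sum of the pair on $A_k$ and a pair on $V_1$. The latter is admissible, since its automorphisms extend by the identity on $\phi(A_k)$ without changing $\delta_x$ or $\delta_y$. Both summands are symmetric, by Lemma \ref{lem:block}(ii) and the induction hypothesis. The orthogonal sum of the two forms shows that $(x,y)$ is symmetric.
\end{proof}

\appendix
\section{The sign character of \texorpdfstring{$\GL_2(\mathbb F_2)$}{GL(2,2)}}\label{app}

This appendix is not used in the proofs. It shows that the characters \eqref{eq:psi} cannot be replaced by arbitrary extensions of $\psi_0(\tr b)$.

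Let $F=\mathbb F_2$, and let $\rho$ be the sign character of $\GL_2(F)\cong S_3$. It restricts to $\psi_0$ on the upper unitriangular subgroup, so it is cuspidal. The endomorphism algebra of the $j$-fold product $\rho\times\dots\times\rho$ is therefore isomorphic to $\mathbb C[S_j]$ (see \cite{Zel}). Let $\Sigma$ be the representation of $\GL_4(F)$ induced from the character $\psi_0(\tr(g^{-1}b))$ of $H_{2,2}$.

By Mackey's formula, $\dim\Hom(\rho\times\rho,\Sigma)$ counts the $H_{2,2}$-orbits of planes $W\subset F^4$ on whose stabilizer
\[
\rho(h|_W)\,\rho(h|_{F^4/W})=\psi_0(\tr(g^{-1}b)).
\]
There are at least two such orbits. For $W=\langle e_3,e_4\rangle$ the stabilizer is given by $b=0$, and both sides equal $1$. For $W=\langle e_1,e_3\rangle$ it consists of the elements with $g$ and $b$ upper triangular, and both sides equal $\psi_0(b_{11}+b_{22})$. Now $\rho\times\rho$ is a sum of two distinct irreducible representations, and $\Sigma$ is multiplicity-free by Theorem \ref{thm:main}. Hence $\rho\times\rho\subset\Sigma$.

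The character $\rho(g')\psi_0(\tr(g^{-1}b))$ of $H_{2,4}$ induces the representation $\Sigma\times\rho$ of $\GL_6(F)$. This contains $\rho\times\rho\times\rho$, which is not multiplicity-free because $\mathbb C[S_3]$ is not commutative.

\begin{thebibliography}{99}

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-Archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem{CS} F.~Chen and B.~Sun, \emph{Uniqueness of twisted linear periods and twisted Shalika periods}, Sci. China Math. \textbf{63} (2020), 1--22.

\bibitem{CB} W.~Crawley-Boevey, \emph{Maps between representations of zero-relation algebras}, J. Algebra \textbf{126} (1989), 259--263.

\bibitem{GK} I.~M. Gelfand and D.~Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in: Lie Groups and Their Representations (Budapest, 1971), Halsted, New York, 1975, 95--118.

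\bibitem{GP} I.~M. Gelfand and V.~A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{JR} H.~Jacquet and S.~Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102} (1996), 65--123.

\bibitem{LLX} Y.~Li, H.~Lu and J.~Xiao, \emph{Uniqueness of twisted linear periods}, arXiv:2610.26983.

\bibitem{Naor} I.~Naor, \emph{Uneven Shalika models for general linear groups}, arXiv:2205.15313.

\bibitem{Nien} C.~Nien, \emph{Uniqueness of Shalika models}, Canad. J. Math. \textbf{61} (2009), 1325--1340.

\bibitem{Ringel} C.~M. Ringel, \emph{The indecomposable representations of the dihedral $2$-groups}, Math. Ann. \textbf{214} (1975), 19--34.

\bibitem{SW} F.~Shi and Z.~Wang, \emph{Shalika models for finite general linear and unitary groups}, arXiv:2606.15299.

\bibitem{TZ} O.~Taussky and H.~Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

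\bibitem{Zel} A.~V. Zelevinsky, \emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}, Lecture Notes in Math. \textbf{869}, Springer, 1981.

\end{thebibliography}
\end{document}
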